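# Almost Exact Diameter and Distance Oracles Beyond Pseudodisk Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the unweighted intersection graph of $n$ constant-complexity objects in the plane with near-linear union complexity. Examples are disks, pseudodisks, fat triangles and locally fat objects. We prove that the diameter of such a graph, and in fact all its eccentricities, can be computed up to an additive error of 1 in $\tilde O(n^{9/5})$ expected time. Under the Strong Exponential-Time Hypothesis, no truly subquadratic algorithm has a smaller error. For an error of 2 we obtain $\tilde O(n^{5/3})$ time, and $\tilde O(n^{23/12})$ time for arbitrary line segments. This answers a question of De Berg, Jansen and Lamme, who achieved an error of 2 for pseudodisks in $\tilde O(n^{2-1/14})$ time. Their algorithm needs bounded VC-dimension, which fat triangles and segments do not have. We replace it by a parity argument that is valid for objects of any shape.

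Our second result concerns distance oracles. For any fixed $\varepsilon>0$, every string graph has an oracle with $O(n^{1+\varepsilon})$ storage, $O(\log^3 n)$ query time and constant additive error. The best previous oracle with constant additive error uses $\tilde O(n^{3/2})$ storage and $\tilde O(\sqrt n)$ query time.

## 1 Introduction

**The Diameter problem.** The intersection graph of a set $\mathcal D$ of $n$ objects in the plane has a node for each object and an edge for each intersecting pair. Let $d(u,v)$ be the hop distance in this graph, and let $\mathrm{ecc}(u):=\max_v d(u,v)$ be the *eccentricity* of $u$. The Diameter problem asks for the largest eccentricity. It can be solved by $n$ single-source shortest-path (SSSP) computations, and the main question is when truly subquadratic time is possible.

For planar graphs it is possible by a result of Cabello [9], and Zheng and Prigan [22] recently reached $\tilde O(n^{3/2})$ time. (The $\tilde O$-notation hides polylogarithmic factors.) Chan et al. [10] gave subquadratic algorithms for unit disks and for axis-aligned squares. On the other hand, Bringmann et al. [8] proved that the Strong Exponential-Time Hypothesis (SETH) excludes such algorithms for unit segments and for congruent equilateral triangles.

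These lower bounds do not apply if a small additive error is allowed. Chang, Gao and Le [12] obtained an error of 1 in $\tilde O(n^{2-1/18})$ time for similarly-sized disks. De Berg, Jansen and Lamme [6] obtained an error of 2 in $\tilde O(n^{2-1/14})$ time for arbitrary pseudodisks. They also solved SSSP in $\tilde O(n)$ time whenever the union complexity is near-linear, and they asked whether an almost exact subquadratic Diameter algorithm exists in that generality.

The obstacle is that the algorithms in [6, 10, 12] all need the balls of the graph to have bounded VC-dimension. This fails for fat triangles and for segments. To our knowledge, no truly subquadratic algorithm with any constant additive error was known for either class.

**Our results and techniques on Diameter.** We say that $\mathcal D$ has *near-linear union complexity* if the union of any $m$ of its objects has complexity $O(m\operatorname{polylog} m)$. This holds for pseudodisks [18] and for locally fat objects [2].

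**Theorem 1.** *Let $\mathcal D$ be a set of $n$ constant-complexity objects with near-linear union complexity. We can compute all eccentricities of its intersection graph, and hence its diameter and radius,*

1. *up to an additive error of 1 in $\tilde O(n^{9/5})$ expected time;*
2. *up to an additive error of 2 in $\tilde O(n^{5/3})$ expected time.*

Equilateral triangles are fat, so by [8] the error in the first part is optimal under SETH.

**Theorem 2.** *We can compute all eccentricities of the intersection graph of $n$ line segments, up to an additive error of 2, in $\tilde O(n^{23/12})$ expected time.*

Our main tool is what we call a *parity test*. Like Clarkson and Shor [14] in their algorithm for the Euclidean diameter, we take a small random sample and look only for pairs $(u,v)$ in which $v$ is farther from $u$ than every sampled object $w$. If $v$ is farther by a margin, then certain curves starting at $v$ cannot cross the shortest path from $w$ to $u$. Adding several such constraints modulo 2 gives an equation $\beta(u)=\alpha(v)$, each side of which depends on only one of the two objects.

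We show that there is always a test in which $\beta$ splits the objects $u$ in a balanced way and $\alpha$ is defined for almost all $v$. Applying such tests recursively leaves few candidate pairs, whose distances we estimate using separators. This gives an error of 2. For an error of 1 we also need a geometric rule for breaking ties between equal distances.

**Distance oracles.** A distance oracle is a data structure that reports the distance between two query nodes. Planar graphs have exact oracles with almost linear storage and polylogarithmic query time [13]. The known bounds for intersection graphs are much weaker, even with additive error. For pseudodisks, the oracle of [6] has error 2, $O(n^{2-1/13})$ storage and constant query time. For *string graphs*, the intersection graphs of arbitrary curves, Filtser et al. [16] obtain error 2 with $\tilde O(n^{3/2})$ storage and $\tilde O(\sqrt n)$ query time. We show that a larger constant error brings the bounds close to those for planar graphs.

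**Theorem 3.** *For any fixed $\varepsilon>0$, every string graph with $n$ nodes has a distance oracle with $O(n^{1+\varepsilon})$ storage, $O(\log^3 n)$ query time, and additive error $O(1/\varepsilon)$.*

**Preliminaries.** We use the model of [6]. An *object* is a closed topological disk bounded by $O(1)$ $x$-monotone algebraic arcs of constant degree. Operations on $O(1)$ arcs take constant time, also when they involve symbolic infinitesimals. Segments are treated as infinitesimally thin rectangles.

We assume general position: boundaries have no tangencies or triple points, and distinct arc endpoints, crossing points and topmost points have distinct coordinates. We number the objects arbitrarily. We also assume that $n$ is large and that the graph is connected, since otherwise all eccentricities are infinite. We write $T\ge n$ for the expected time needed to compute a shortest-path tree. For segments $T=\tilde O(n^{4/3})$, using partition trees; see [6].

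**Lemma 4** (De Berg, Jansen and Lamme [6]). *If $\mathcal D$ has near-linear union complexity, then we can compute each of the following in $\tilde O(n)$ expected time.*

- *(a) The union of $\mathcal D$, and the distances from a given source.*
- *(b) A* simplified stacking. *This is a subdivision of the union into simply connected faces, each contained in an object called its* owner. *It has complexity $\tilde O(n)$ and is crossed $\tilde O(n)$ times by the object boundaries. The crossings are computed too.*
- *(c) For a given $r<n$, a cover of $\mathcal D$ by clusters of at most $r$ objects. Each cluster has $O(\sqrt r)$* centers, *and there are $\tilde O(n/\sqrt r)$ centers in total. Every path that leaves a cluster contains one of its centers or a neighbor of one.*

Given any order on the objects, we can store them in a balanced tree and preprocess the union of each subtree for point location. We can then find the first object containing a query point in polylogarithmic time. The algorithm in (a) finds for each object a point that it shares with the previous level, so this also gives a shortest-path tree. Hence $T=\tilde O(n)$.

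## 2 Finding few candidate pairs

This section makes no assumption on the union complexity. Sums of bits and sums of edge sets are taken modulo 2.

### 2.1 Rankings

Fix a box $B$ that contains all objects in its interior, and a generic *base point* $p_v$ inside each object $v$. We draw a path of the graph as a curve through the base points of its objects, with a constant-complexity piece in $D\cup D'$ for each edge $DD'$. Between any two base points that are consecutive in $x$-order we place a vertical line, called a *divider*.

Let $Y$ be the set of points on object boundaries and horizontal sides of $B$ that have the same $x$-coordinate as an arc endpoint, a crossing of two boundaries, a divider, or a corner of $B$. Then $|Y|=O(n^3)$. We never construct $Y$ explicitly.

**Definition 5.** Fix an integer $k\ge1$. A curve is *$(v,w)$-safe* if every object $D$ that it meets satisfies $d(v,D)\le d(w,D)+k$. A *ranking with slack $k$* assigns a linear order $\prec_y$ on $\mathcal D$ to each $y\in Y$, with the same order for all $y\in\partial B$. It must support the following operations in $\tilde O(T)$ expected time.

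- **(R1)** Given two objects and $O(n)$ points of $Y$, compare the two objects at each of these points.
- **(R2)** Given $y$ and $w$, compute for every $v\prec_y w$ (and possibly for other objects) a *leg*: a curve from $p_v$ to $y$ that is $(v,w')$-safe for all $w'\succeq_y w$. The legs are given as root paths in a tree of $O(n)$ constant-complexity curves.

It suffices to define the orders at points on object boundaries. For $y\in\partial B$ we use the order at the leftmost point of the union, and we extend the legs to $y$ through the complement of the union.

**Lemma 6.** *Every set of objects has a ranking with slack 2.*

*Proof.* Let $D_y$ be the lowest-numbered object with $y$ on its boundary. Order the objects by distance to $D_y$, breaking ties by number. Then (R1) takes two SSSP computations. For (R2), use a shortest-path tree rooted at $D_y$.

Let $v\prec_y w'$, and let $E$ lie on the tree path from $v$ to $D_y$. Then
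$$d(v,E)=d(v,D_y)-d(E,D_y)\le d(w',D_y)-d(E,D_y)\le d(w',E).$$
Any object $D$ that meets $E$ therefore has $d(v,D)\le d(w',D)+2$. ∎

The goal of this section is the following theorem.

**Theorem 7.** *Suppose that $\mathcal D$ has a ranking with slack $k$, and let $1\le t\le n/100$. In $\tilde O(tT)$ expected time we can compute a set $W$ of $\tilde O(t)$ objects and an implicit list of $O(n^2/t)$ candidate pairs. The list contains every pair $(u,v)$ with $d(u,v)>k+\max_{w\in W}d(u,w)$, and it can be enumerated in constant time per pair.*

The theorem follows by repeating a single splitting step.

**Lemma 8.** *Let $U,V\subseteq\mathcal D$ with $|U|\ge100$ and $V\neq\emptyset$. In $\tilde O(T)$ expected time we can compute a set $R$ of $O(\log^5 n)$ objects, a partition $U=U_0\cup U_1$, and sets $V_0,V_1\subseteq V$ such that:*

- *$|U_0|,|U_1|\ge |U|/20$ and $|V_0|+|V_1|\le(1+1/\log n)|V|$;*
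- *if $u\in U_b$ and $v\in V$ satisfy $d(u,v)>k+\max_{w\in R}d(u,w)$, then $v\in V_b$.*

*Proof of Theorem 7.* Start with $U=V=\mathcal D$, and recurse on $(U_0,V_0)$ and $(U_1,V_1)$ until $|U|\le n/t$ or $V=\emptyset$. Let $W$ be the union of all sets $R$. The candidates are the pairs in the products $U\times V$ at the leaves.

The recursion has depth $O(\log n)$. The sets $U$ at any one depth are disjoint, so at most $t$ of them are split. The sets $V$ at the leaves have total size $n(1+1/\log n)^{O(\log n)}=O(n)$. ∎

### 2.2 Parity tests

We now work towards Lemma 8. Let $r:=\lceil\log^5 n\rceil$, and let $R$ be a random subset of $V$ of size $\min(r,|V|)$. Call $(u,v)\in U\times V$ a *far pair* if $d(u,v)>k+\max_{w\in R}d(u,w)$. Compute a shortest-path tree from each $w\in R$, and let $\pi(w,u)$ be the drawing of its path to $u$.

**Observation 9.** *If $(u,v)$ is a far pair and $w\in R$, then every $(v,w)$-safe curve is disjoint from $\pi(w,u)$.*

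*Proof.* Every object $D$ on the path from $w$ to $u$ has $d(v,D)\ge d(u,v)-d(u,D)>k+d(w,D)$. ∎

**Highly ranked sets.** Let $\sigma\subseteq Y$ and $A\subseteq R$ be nonempty. An object $v$ *beats $A$ on $\sigma$* if for every $y\in\sigma$ there is a $w\in A$ with $v\succ_y w$. Let $K(\sigma)$ consist of the sets $A$ that no member of $R$ beats on $\sigma$. This is a simplicial complex, and $K(\sigma')\subseteq K(\sigma)$ when $\sigma'\subseteq\sigma$. The complex $K(\{y\})$ has a single vertex, namely the $\prec_y$-largest member of $R$. We denote it by $\mathrm{top}(y)$.

**Lemma 10.**

1. *$K(\sigma)$ is connected, and every cycle of edges in $K(\sigma)$ is a sum of boundaries of triangles of $K(\sigma)$.*
2. *With high probability, for all $\sigma$ of at most a fixed constant size and all $A\in K(\sigma)$, only $O(|V|\log n/r)$ objects of $V$ beat $A$ on $\sigma$.*

*Proof.* Associate a monomial with each $w\in R$. It has one variable for each $y\in\sigma$, whose exponent is the position of $w$ in $\prec_y$, counted from the top. Then $A\in K(\sigma)$ if and only if no monomial is smaller than the least common multiple of $A$ in every exponent. The exponents of each variable are distinct, so this says that no other subset has the same least common multiple.

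Thus $K(\sigma)$ is the *Scarf complex* of a generic monomial ideal. Bayer, Peeva and Sturmfels [5] proved that this complex supports a free resolution of the ideal over any field. In particular it is acyclic over $\mathbb Z_2$, which gives the first part.

The objects that beat $A$ form a set $\{v\in V: v\succ_y a_y\text{ for all }y\in\sigma\}$. There are $n^{O(1)}$ sets of this form, and they do not depend on $R$. With high probability, $R$ meets all those of size at least $C|V|\log n/r$, for a suitable constant $C$. ∎

**Links.** A *link* $\ell$ consists of

- a set $\sigma$ of $O(1)$ points of $Y$;
- two *ends* $w,w'$ with $\{w,w'\}\in K(\sigma)$;
- a constant-complexity curve $\gamma$ from a point $x$ to a point $x'$ that avoids the base points.

For each $y\in\sigma$ we require a constant-complexity curve from $y$ to $x$ such that every object meeting this curve or $\gamma$ contains $y$. The curve $\gamma$ may be a single point. If $w=w'$, we call $\ell$ a *loop*. An object *beats $\ell$* if it beats $\{w,w'\}$ on $\sigma$.

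Let $\rho_v$ be the ray from $p_v$ in a fixed generic direction. Write $\mathrm{cr}(\cdot,\cdot)$ for the parity of the number of crossings of two curves. Let $g(w,u,x)$ be the parity of the number of crossings of $\pi(w,u)$ with the ray from $x$ in the opposite direction. If $x$ lies on $\pi(w,u)$, we first shift it by a fixed infinitesimal vector.

As $x$ moves, this bit changes exactly when $x$ crosses $\pi(w,u)$, $\rho_w$ or $\rho_u$. Hence, for any curve $\lambda$ from $p$ to $x$ that avoids $\pi(w,u)$,
$$g(w,u,x)=g(w,u,p)+\mathrm{cr}(\lambda,\rho_w)+\mathrm{cr}(\lambda,\rho_u).\tag{1}$$

For a link $\ell$, define
$$\beta_\ell(u):=g(w,u,x)+g(w',u,x')+\mathrm{cr}(\gamma,\rho_u).$$
This function depends only on $(w,w',\gamma)$, and reversing the link does not change it. A *test* is a set $Z$ of links in which every member of $R$ occurs an even number of times as an end, where loops count twice. Put $\beta_Z:=\sum_{\ell\in Z}\beta_\ell$.

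**Lemma 11.** *Let $Z$ be a test with $O(r)$ links. In $\tilde O(T)$ expected time we can compute $\beta_Z(u)$ for all $u\in U$, and a bit $\alpha(v)$ for a set of objects that includes every $v\in V\setminus R$ that beats no link of $Z$. Every far pair $(u,v)$ for which $\alpha(v)$ is computed satisfies $\beta_Z(u)=\alpha(v)$.*

*Proof.* Consider a link $\ell\in Z$. For each $y\in\sigma$, apply (R2) to $y$ and the $\prec_y$-smaller of $w$ and $w'$. If $v\notin R$ does not beat $\ell$, then one of these calls gives it a leg, which is both $(v,w)$-safe and $(v,w')$-safe.

Extend the leg from $y$ to $x$, and call the result $\lambda$. Both $\lambda$ and its extension $\lambda\gamma$ are still safe, because the added parts meet only objects that contain $y$. Put
$$\alpha_\ell(v):=\mathrm{cr}(\lambda,\rho_w)+\mathrm{cr}(\lambda\gamma,\rho_{w'}).$$

Let $(u,v)$ be a far pair. By Observation 9 we may apply (1) to $\lambda$ and $w$, and to $\lambda\gamma$ and $w'$. Adding the two equations gives
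$$\beta_\ell(u)=\alpha_\ell(v)+g(w,u,p_v)+g(w',u,p_v).$$
The last two terms cancel when we sum over $Z$. So we can take $\alpha(v):=\sum_{\ell\in Z}\alpha_\ell(v)$. All parities are obtained by $O(r)$ traversals of trees of size $O(n)$. ∎

### 2.3 Finding a balanced test

We need a test for which $\beta_Z$ splits $U$ in a balanced way. It must also have far fewer than $r$ links, so that few objects beat one of them. The next lemma keeps the tests short. It uses the ball-growing technique of Awerbuch [4].

**Lemma 12.** *Let $J$ be a graph with at most $r$ nodes. In polynomial time we can assign to each edge $e$ a possibly empty cycle $z(e)$ of length $O(\sqrt r\log r)$, such that $z(e_1)+z(e_2)+z(e_3)=e_1+e_2+e_3$ for every triangle $e_1e_2e_3$.*

*Proof.* Pick a node, and let $B_j$ be the ball of radius $j$ around it. Take the smallest $j\ge1$ with $|B_{j+1}|\le(1+1/\sqrt r)|B_{j-1}|$. Then $j=O(\sqrt r\log r)$. Mark the nodes of $B_{j+1}\setminus B_{j-1}$, remove $B_j$ as a cluster, and repeat on the remaining graph. At most $\sqrt r$ nodes are marked, and they include both endpoints of every edge between clusters.

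Build a spanning forest $F$ of the subgraph induced by the marked nodes, considering edges inside clusters first. In each cluster, contract the edges of $F$, take a breadth-first tree, and undo the contractions. This gives a spanning tree of the cluster of diameter $O(\sqrt r\log r)$.

If $e$ lies inside a cluster, let $z(e)$ be its fundamental cycle in the tree of that cluster. Otherwise, let $z(e)$ be its fundamental cycle in $F$. For an edge inside a cluster with two marked endpoints, these two cycles coincide.

A triangle either lies in one cluster or has three marked nodes. In both cases its three cycles are fundamental cycles of a single forest, so they sum to the triangle. ∎

**Searching the arrangement.** The arrangement of the objects may have quadratic complexity, so we search it implicitly.

An *elementary arc* is a vertical segment, a piece of a boundary arc, or a piece of a horizontal side of $B$. Its endpoints must lie in $Y$, and each object must contain or avoid its relative interior. A *trapezoid* is a cell of a vertical decomposition of some boundary arcs and dividers inside $B$. We split its boundary into elementary arcs, cutting at the corners and wherever another boundary arc meets it.

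A *small cycle* is a set of $O(1)$ elementary arcs of one of two kinds:

- the boundary of a trapezoid whose interior meets no object boundary and no divider;
- a set that lies within one elementary arc and uses every endpoint an even number of times.

The *cell* of a small cycle is the open trapezoid or the open arc, respectively. Any object that meets the cell contains its closure, and the cell contains at most one base point.

**Lemma 13.** *Suppose that every elementary arc $e$ has a bit $\mu(e)$, and that the bits of the four sides of $B$ sum to 1. Then we can find a small cycle whose bits sum to 1. This takes $\tilde O(n)$ expected time, plus the evaluation of $\mu$ on $O(\log n)$ batches of $O(n)$ arcs.*

*Proof.* We maintain a trapezoid $\tau$ whose boundary has sum 1, starting with $B$. If no boundary arc or divider meets its interior, we are done. Otherwise we use random sampling [14] to divide $\tau$ into $O(1)$ trapezoids, each met by at most half of these arcs and dividers. If one of them has sum 1, we continue with it.

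If none does, then the elementary arcs of $\tau$ and of its parts together have sum 1. Apart from endpoints, they cover every point an even number of times. After cancelling identical arcs, only $O(1)$ arcs next to or containing corners remain. These fall apart into small cycles of the second kind, and one of them has sum 1. ∎

**Putting everything together.** We can now prove the splitting lemma. The idea is that if no short test is balanced, then majority values define bits that contradict Lemma 13.

*Proof of Lemma 8.* Take a random subset $S\subseteq U$ of size $\min(|U|,Cr\log n)$, for a large constant $C$. We maintain a graph $J$ on $R$, initially without edges, and a representative link for each of its edges.

For a loop $\ell$, let $Z(\ell):=\{\ell\}$. For a link $\ell$ whose ends form an edge $e$ of $J$, let $Z(\ell)$ be the sum of $\ell$, the representative of $e$, and the representatives of the edges of $z(e)$. In both cases $Z(\ell)$ is a test with $O(\sqrt r\log r)$ links. To *inspect* a link $\ell$, we do the following.

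1. If its ends are distinct and not adjacent in $J$, add that edge with representative $\ell$. Then recompute $z$ and restart the search described below.
2. Otherwise, if $\beta_{Z(\ell)}$ takes each of its two values on at least $|S|/10$ members of $S$, stop and return $Z(\ell)$.
3. Otherwise, let $\mu(\ell)$ be the value that $\beta_{Z(\ell)}$ takes on more than $9|S|/10$ members of $S$.

A *circuit* is a cyclic sequence of at most eight links, in which the pair $(w',x')$ of each link is the pair $(w,x)$ of the next. We also require that the edges formed by the ends of its non-loop links sum to zero or to a triangle.

By Lemma 12, $\sum Z(\ell)=\sum\ell$ over a circuit. The terms $g$ cancel in $\sum\beta_\ell(u)$, so this sum is the crossing parity of $\rho_u$ with the closed curve of the circuit. If all its links reach Step 3, then more than $|S|/5\ge20$ members of $S$ agree with all the majority values. This proves:

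> $(*)$ The values $\mu$ of a circuit sum to 0 if its curve encloses at most one base point. They sum to 1 if its curve is $\partial B$.

Next, consider an elementary arc $e$ with endpoints $y$ and $y'$. Fix an interior point $x_e$ of $e$, and a simple path from $\mathrm{top}(y)$ to $\mathrm{top}(y')$ in $K(\{y,y'\})$. The *links of $e$* are

- a loop at $\mathrm{top}(y)$ that runs along $e$ from $y$ to $x_e$, with $\sigma=\{y\}$;
- one link located at $x_e$ for each edge of the path, with $\sigma=\{y,y'\}$;
- a loop at $\mathrm{top}(y')$ that runs along $e$ from $x_e$ to $y'$, with $\sigma=\{y'\}$.

We evaluate $\mu(e)$ by inspecting these links and adding their values.

Suppose that all inspections reach Step 3. All points of $\partial B$ have the same order, so the sides of $B$ give a circuit of eight loops. By $(*)$ their values sum to 1. Lemma 13 therefore finds a small cycle with sum 1.

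Choose a point $x$ in the cell of this cycle. Connect it through the cell to every endpoint $y$ and every point $x_e$ of the cycle. We inspect the following circuits.

- For each arc $e$ and each of its endpoints $y$, take the three loops at $\mathrm{top}(y)$ that run from $y$ to $x_e$, on to $x$, and back to $y$. These have $\sigma=\{y\}$.
- For each link located at $x_e$, take this link, its copy located at $x$, and the two loops at its ends that run from $x_e$ to $x$. These have $\sigma=\{y,y'\}$.

All these links are valid, since an object that meets the cell contains its closure. By $(*)$, each circuit has sum 0. When we add the circuits to the links of the small cycle, all loops cancel and only the copies located at $x$ remain.

The ends of these copies form a sum of cycles in $K(\sigma)$, where $\sigma$ is now the set of all endpoints of the small cycle. By Lemma 10, it is a sum of triangles of $K(\sigma)$. Each triangle gives a circuit located at $x$, which we also inspect and which has sum 0. So the small cycle has sum 0, a contradiction.

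Hence every search ends in Step 1 or Step 2. After at most $r^2$ restarts we obtain a test $Z$. Apply Lemma 11, and put $U_b:=\{u\in U:\beta_Z(u)=b\}$. Let $V_b$ consist of the objects $v\in V\setminus R$ for which $\alpha(v)$ equals $b$ or was not computed. Then every far pair with $u\in U_b$ has $v\in V_b$.

It remains to check the sizes. By Lemma 10, with high probability
$$|V_0\cap V_1|=O\big(\sqrt r\log r\cdot|V|\log n/r\big)\le |V|/\log n.$$
We choose all auxiliary points and curves by fixed rules, so only $n^{O(1)}$ links and $n^{O(r)}$ tests can arise. By Hoeffding's inequality, with high probability each of these tests splits $S$ and $U$ in proportions that differ by at most $1/20$. If a size bound fails, we repeat with new samples.

A search handles $\tilde O(n)$ arcs with $O(r)$ links each. The orders on $R$ at their endpoints take $O(r^2)$ calls to (R1) per batch. Each curve $\pi(w,u)$ has $O(n)$ self-crossings, because non-consecutive objects on a shortest path are disjoint. For all $w\in R$ and $u\in S$ we can therefore preprocess $\pi(w,u)\cup\rho_w\cup\rho_u$ for point location, and then evaluate $g(w,u,\cdot)$ in logarithmic time. The total expected time is $\tilde O(T)$. ∎

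## 3 Almost exact diameter

To apply Theorem 7 we need a ranking and a way to estimate the distances of the candidate pairs. For an error of 1, the ranking of Lemma 6 is too coarse.

### 3.1 A ranking with slack 1

In this subsection $\mathcal D$ has near-linear union complexity. For a point $z$, define
$$f_v(z):=\min\{d(v,D): z\in D\in\mathcal D\}.$$
A curve on which $f_v\le f_w$ is $(v,w)$-safe with slack 1. Indeed, if $D$ meets the curve at $z$, then $d(v,D)\le f_v(z)+1\le d(w,D)+1$.

**Trails.** For $z\in D$, the *scan of $D$ from $z$* visits the points of $D$ in three phases.

1. It moves from $z$ in a fixed generic direction until it is on $\partial D$.
2. It goes once around $\partial D$, clockwise.
3. It visits the remaining points from top to bottom, and from left to right at equal height.

Every nonempty closed subset of $D$ has a first point in the scan.

The *trail* of $v$ from a point $y\in Y$ on an object boundary is the sequence
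$$(j,\ D_j,\ z_{j-1},\ D_{j-1},\ \dots,\ z_0,\ D_0),$$
defined as follows. Put $j:=f_v(y)$ and $z_j:=y$. Given $z_i$, let $D_i$ be the lowest-numbered object that contains $z_i$ and has distance $i$ from $v$. For $i\ge1$, let $z_{i-1}$ be the first point with $f_v\le i-1$ in the scan of $D_i$ from $z_i$. Let $a_i$ be the set of points scanned before $z_{i-1}$.

The set $a_i$ contains $z_i$, is path-connected, and has $f_v=i$ throughout. For $i\ge2$ the scan stops before its third phase, so $a_i$ is an arc. Otherwise a neighbor of $D_i$ at distance $i-1$ would lie inside $D_i$, and its own neighbor at distance $i-2$ would meet $D_i$. By general position, two objects cannot have the same first point in a scan unless it is the starting point. Hence $D_i$, $z_i$ and $z_{i-1}$ determine $D_{i-1}$, independently of $v$.

We define $\prec_y$ by comparing trails lexicographically. Objects are compared by number, and points by their order in the common scan. Since $D_0=v$, this is a linear order.

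**Lemma 14.** *Let $a_j,\dots,a_1$ belong to the trail of $w$ from $y$, and let $w'\succeq_y w$. Then $f_{w'}\ge i$ on $a_i$.*

*Proof.* Suppose that $f_{w'}(z)<i$ for some $z\in a_i$. Then $d(w',D_h)\le h$ for all $i\le h\le j$, and in particular $f_{w'}(y)\le j$. As long as the two trails agree, each entry $D_h$ or $z_h$ of the trail of $w$ with $h\ge i$ is thus also eligible for $w'$. So the corresponding entry of $w'$ is no larger. If the trails agree up to $D_i$, then the scan for $w'$ stops at or before $z$, which precedes $z_{i-1}$. In all cases $w'\prec_y w$, a contradiction. ∎

**Computing trails.** Individual trails can be long, but they merge quickly.

**Lemma 15.** *The trails of an object $w$ from $O(n)$ given points form a forest with $\tilde O(n)$ distinct nodes $(D_i,z_i)$. It can be computed in $\tilde O(n)$ expected time.*

*Proof.* Let $L_i$ be the set of objects at distance $i$ from $w$. Consider a node $(D_i,z_i)$ with $i\ge1$ that is not the first of its trail. Then $z_i$ lies on $\partial D_i$ and in no other object of $L_i\cup L_{i-1}$. It therefore lies on an edge of the union of $L_i\cup L_{i-1}$, and all such nodes on one edge have the same successor. These unions have $\tilde O(n)$ edges in total, which bounds the number of nodes.

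We find the first nodes by point location, as described after Lemma 4. We then handle the levels $i$ in decreasing order, merging equal nodes. For $i=1$ a successor takes constant time, so let $i\ge2$. The first phase of a scan is a ray-shooting query in a fixed direction, which we answer by point location in the union of $L_{i-1}$.

For the second phase we use the stacking of Lemma 4(b). Cut the boundaries of the objects in $L_i$ at their vertices, at their crossings with the stacking, and at the points where scans enter them. (Pieces that run along the stacking are shifted infinitesimally into their object.) Over all levels this gives $\tilde O(n)$ directed $x$-monotone pieces, each inside one face. It suffices to find the first point of each piece in the union of $L_{i-1}$. Point location settles the pieces that start in this union.

Let $F$ be a face that contains an unsettled piece. Its owner has distance at least $i$. No object of $L_{i-1}$ lies inside $F$, because its neighbor in $L_{i-2}$ would meet the owner. Hence removing the union of $L_{i-1}$ from $F$ leaves simply connected regions, as in the SSSP algorithm of [6]. We compute these regions from the objects whose boundaries meet $F$. Each face meets at most three levels, so the regions have total complexity $\tilde O(n)$.

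It remains to find where each of at most $m$ monotone arcs first leaves a simply connected region of complexity at most $m$. We sweep the vertical decomposition of the region, once for the rightward arcs and once for the leftward arcs. For each current trapezoid we maintain its highest and lowest arc in kinetic tournaments, which take polylogarithmic amortized time per insertion or deletion [1]. An arc is deleted when it leaves the region.

At a merge we insert the smaller set of arcs into the larger. At a split we extract arcs alternately from the top and the bottom until one side is exhausted. Either way, the work is proportional to the smaller set. The trapezoids form a tree, and in a heavy-path decomposition we can charge this work to the arcs that use a light edge at the branching. Each arc uses $O(\log m)$ light edges, so the time is $\tilde O(m)$. ∎

**Theorem 16.** *The orders $\prec_y$ form a ranking with slack 1.*

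*Proof.* For (R1), compute the forests of the two objects. Process their common nodes by increasing level, and record at each node which continuation is smaller. This gives all comparisons.

For (R2), compute the trail of $w$ from $y$. If $v\prec_y w$, then the first difference between the two trails gives one of two cases.

- (i) An object $D$ meets some $a_i$, and there is a path of length at most $i-1$ from $D$ to $v$.
- (ii) An object $D\ni y$ has a lower number than $D_j$, and there is a path of length at most $j$ from $D$ to $v$ on which no other object contains $y$.

We show that either condition gives a leg. Let $w'\succeq_y w$.

In case (i), start at $y$ and follow $a_j,\dots,a_i$ to a point of $D$. On each $a_h$ we have $f_v\le d(v,D_h)\le h\le f_{w'}$, by Lemma 14. That lemma also gives $d(w',D)\ge i$. In case (ii) we start in $D$, and $d(w',D)>j$ because otherwise $w'\prec_y w$.

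In both cases we continue along the path from $D$ to $v$, which is shorter than $d(w',D)$. Every object $E$ on it therefore has $d(v,E)<d(w',E)$. For $z\in E$ this gives
$$f_v(z)\le d(v,E)\le d(w',E)-1\le f_{w'}(z).$$
So the whole curve is safe.

To find the paths for case (ii), delete the objects that contain $y$ and are not numbered lower than $D_j$. Then run SSSP from an infinitesimal disk around $y$, and accept the objects within distance $j+1$. The argument above applies to every path accepted in this way.

Case (i) with $i=1$ is checked directly for each $v$. For $i\ge2$, shift the arc $a_i$ infinitesimally backwards along the trail, keeping $y$ fixed. Thicken it by a still smaller amount into a new object $b_i$. Then $b_j,\dots,b_2$ form a path, and $b_i$ meets exactly the original objects that meet $a_i$. Every object meets at most three of the $b_i$, so the union complexity stays near-linear.

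Run SSSP from $b_j$ in the enlarged set. The distance to $b_i$ is exactly $j-i$, since replacing each $b_h$ by $D_h$ turns any path into a walk in the original graph. Considering the last new object on a shortest path, we see that $v$ is within distance $j$ exactly when (i) holds for some $i\ge2$. The shortest-path trees give the legs. ∎

### 3.2 The Diameter algorithm

A *$k$-estimate* for $(u,v)$ is a number between $d(u,v)$ and $d(u,v)+k$. The next lemma combines the clique removal of De Berg et al. [7] with the use of cliques as portals, as in [3].

**Lemma 17.** *Let $\mathcal D$ have near-linear union complexity. After $\tilde O(n^{9/5})$ expected preprocessing time, we can compute a 1-estimate for any pair in $\tilde O(n^{3/5})$ expected time.*

*Proof.* For any point $x$, the value $f_u(x)+f_v(x)+1$ is at least $d(u,v)$. It is a 1-estimate if $x$ lies in an object on a shortest path from $u$ to $v$. We choose $\tilde O(n^{4/5})$ points, called *hubs*, and run SSSP from an infinitesimal disk around each.

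Put $\Delta:=n^{2/5}$. Sample each object with probability $C\log n/\Delta$, and sweep the sample until we find a point in $2C\log n$ sampled objects. By [14], the sweep passes $\tilde O(n)$ vertices. If it finds a point, make that point a *global hub*, remove all objects containing it, and repeat.

With high probability each round removes at least $\Delta$ objects, and at the end every point lies in $O(\Delta)$ remaining objects. So there are at most $n^{3/5}$ global hubs. A failure affects only the running time.

By [14], the remaining boundaries form an arrangement of complexity $\tilde O(n\Delta)$. Connect the top of each remaining object vertically to the next boundary above it, if there is one. Also put $\Delta$ extra vertices on each boundary. In the resulting plane graph, the part inside any remaining object is connected, and intersecting objects share a vertex.

Compute an $r$-division [17] of this graph with $r=n^{6/5}$. It has $\tilde O(n^{1/5})$ regions, each with at most $r$ vertices and $O(n^{3/5})$ boundary vertices. Make all boundary vertices hubs. An object without a hub lies in the interior of a single region, and each region has at most $r/\Delta=n^{4/5}$ such objects. For each region, we compute all distances in the graph induced by these objects. The total time is $\tilde O(n^{9/5})$.

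Now consider a query $(u,v)$. If $u$ contains a hub, we use that hub. Otherwise we take the minimum over the global hubs, the boundary vertices of the region of $u$, and the stored distance if there is one.

To see that this is correct, follow a shortest path from $u$. As long as its objects contain no hub, they belong to the region of $u$. The first object with a hub, if there is one, either was removed or contains an interior vertex of that region. In the first case it contains a global hub. In the second case it contains a boundary vertex of the region, by connectivity. ∎

*Proof of Theorem 1.* Apply Theorem 7 with slack $k$, and run SSSP from each object of $W$. For each $u$, report the maximum of $k+\max_{w\in W}d(u,w)$ and the $k$-estimates of all candidate pairs $(u,v)$. This value is at most $\mathrm{ecc}(u)+k$. By Theorem 7 it is at least $\mathrm{ecc}(u)$.

For $k=1$, use Theorem 16 and Lemma 17 with $t=n^{4/5}$. The time is $\tilde O(n^{9/5}+tn+(n^2/t)\,n^{3/5})=\tilde O(n^{9/5})$.

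For $k=2$, use Lemma 6, and Lemma 4(c) with $r=n^{2/3}$. Run SSSP from every center. Also run SSSP from every object $u$ inside one cluster that contains it. The minimum of the distance inside this cluster and the values $d(u,s)+d(s,v)$, over its centers $s$, is a 2-estimate. It takes $O(n^{1/3})$ time to compute. With $t=n^{2/3}$ the total time is $\tilde O(n^{5/3})$. ∎

**Segments.** For segments we need a different separator, which Lemma 13 also provides.

**Lemma 18.** *There is a constant $\delta>0$ with the following property. Given a shortest-path tree, we can find in $\tilde O(n)$ expected time two root paths such that, after removing their objects and all neighbors of these objects, every component has at most $(1-\delta)n$ objects.*

*Proof.* For $y\in Y$, let $\lambda_y$ be the drawing of the root path to the object $D_y$ of Lemma 6, extended to $y$. Points of $\partial B$ are reached through the leftmost point of the union. For an elementary arc $e$ from $y$ to $y'$, let $\beta_e(u)$ be the crossing parity of $\rho_u$ with the closed curve formed by $\lambda_y$, $e$ and $\lambda_{y'}$.

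Every object that meets this curve meets an object on one of the two root paths. So $\beta_e$ is constant on each remaining component, and it suffices to find an arc for which $\beta_e$ is balanced.

Let $c\ge4$ bound the size of a small cycle, and take a sample $S$ of $\Theta(\log n)$ objects. Run the search of Lemma 13, with $\mu(e)$ the majority value of $\beta_e$ on $S$. Stop as soon as a minority has size at least $|S|/(2c)$.

This must happen. Otherwise, for any $c$ evaluated arcs, half of $S$ agrees with all their majority values. The sides of $B$ would then have sum 1, and the small cycle found by the search would have sum 0.

With high probability the resulting arc has a minority of size at least $n/(4c)$ in $\mathcal D$. If not, we repeat. ∎

*Proof of Theorem 2.* We shorten the two paths as Lipton and Tarjan [20] do. Let $a$ be the last level of the tree at or before the median level that has at most $\sqrt n$ objects. Let $b$ be the first such level after the median, which may be empty. Then $b-a\le\sqrt n+1$.

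Take as centers the objects in levels $a$ and $b$, and the objects of the two paths in between. Removing these $O(\sqrt n)$ centers and their neighbors leaves components of size at most $\max(1/2,1-\delta)\,n$. Run SSSP from each center and recurse on the components. This takes $\tilde O(n^{11/6})$ time.

For a pair $(u,v)$, consider all recursive calls that contain both objects, and take the shortest route through one of their centers. This takes $O(\sqrt n)$ time. It is a 2-estimate, as we see from the first call that removes an object of a shortest path from $u$ to $v$.

Now proceed as for Theorem 1, with $k=2$ and $t=n^{7/12}$. The time is $\tilde O(t\,n^{4/3}+(n^2/t)\sqrt n)=\tilde O(n^{23/12})$. ∎

## 4 An almost exact distance oracle

We now prove Theorem 3. The construction combines shortest-path separators, as used by Thorup [21], with the recursive Voronoi point location of Charalampopoulos et al. [13]. Shortest paths in a string graph can cross, so we base the point location on crossing parities.

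### 4.1 Straight paths

A string graph $G$ can be represented by polygons in general position. The existence of the two paths in Lemma 18 does not depend on the complexity of the polygons: take $S=\mathcal D$ in its proof. We remove these paths and their neighbors, and recurse on the components. This has depth $O(\log n)$. As in the proof of Theorem 2, it therefore suffices to prove the following lemma and apply it with $\varepsilon/2$.

**Lemma 19.** *Let $P$ be a shortest path in a connected string graph $G$. There is a structure of size $O(n^{1+\varepsilon})$ that, given $u$ and $v$, reports in $O(\log^2 n)$ time a value between $d(u,v)$ and $\min_{q\in P}\big(d(u,q)+d(q,v)\big)+O(1/\varepsilon)$.*

Davies [15] proved that there is an unweighted planar graph $H$ on the nodes of $G$ whose distances are within a universal constant factor of $d$; see also Chang et al. [11]. Call a path in a plane graph on these nodes *straight* if any three nodes $x,y,z$ that appear on it in this order satisfy
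$$d(x,y)+d(y,z)\le d(x,z)+\kappa,$$
where $\kappa$ is a sufficiently large universal constant. Subpaths of straight paths are straight.

Any two nodes are joined by a straight path in $H$: take a shortest path in $G$, replace its edges by shortest paths in $H$, and erase loops. Let $\Gamma$ be the path obtained in this way from $P$. Every node of $P$ is within constant distance of $\Gamma$, so we may minimize over $q\in\Gamma$ instead. If $\Gamma$ has at most two nodes, a table suffices.

Otherwise, triangulate $H$ and cut it open along $\Gamma$. This gives a triangulated disk $H^\circ$ whose boundary cycle $\Gamma^\circ$ has two copies of each inner node of $\Gamma$. Copies inherit the distance $d$. Say that two nodes *see* each other if a straight path in $H^\circ$ joins them.

Every node sees a copy of every $q\in\Gamma$. To get there, follow a straight path towards $q$ until it meets $\Gamma$, and then continue along that side of $\Gamma$. This increases the straightness constant by a factor of at most 4, which we absorb into $\kappa$.

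**The hierarchy.** Put $b:=n^{\varepsilon/3}$. We use a recursive division of the triangulated graph $H$, as constructed by Klein, Mozes and Sommer [19]. This is a tree of connected subgraphs, called *pieces*, with depth $O(1/\varepsilon)$ and degree $O(b)$. Level $i\ge1$ has $O(n/b^i)$ pieces, each with $O(b^i)$ nodes and $O(b^{i/2})$ boundary nodes.

The *portals* of a piece $Q$ are the boundary nodes of its children, or all its nodes if $Q$ is a leaf. We include both copies of nodes on $\Gamma$. The *separator* between a piece and its parent is the set of boundary nodes of that piece. It consists of portals of both, and it separates the nodes on the two sides of this tree edge.

At level $i$, the number of portals of $Q$ and the total size of its incident separators are at most $k_Q=O(b^{(i+1)/2})$. Hence $\sum_Q k_Q^2=O(nb)$. We store the distance between any two portals of the same piece.

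### 4.2 The oracle

**Moving towards $\Gamma$.** The first ingredient replaces a portal by a portal of a neighboring piece.

**Lemma 20.** *For each portal $s$ of $Q$, we can partition $\Gamma$ into $O(k_Q)$ intervals, each of one of two types.*

- *It is a single portal of $Q$.*
- *It lies beyond the separator to one neighbor $Q'$. Moreover, it has at most two* guides *in that separator such that, for each $q$ in the interval, one of the guides $s'$ satisfies $d(s,s')+d(s',q)\le d(s,q)+2\kappa$.*

*Proof.* Fix a separator $S$ of $Q$. For each $q\in\Gamma^\circ$ beyond $S$ that $s$ sees, fix a straight path from $s$ to $q$ and label $q$ with a node of $S$ on that path.

For a label $s'$, let $N$ be the union of the subpaths from $s'$ to the nodes with this label. These nodes cut $\Gamma^\circ$ into gaps. Since $N$ is connected, $s$ can reach at most one gap without meeting $N$. Let $I(s')$ be the arc complementary to this gap, or to any gap if there is none.

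A straight path from $s$ to a node $q\in I(s')$ meets $N$ in some node $z$. Hence
$$d(s,s')+d(s',q)\le d(s,z)+\kappa+d(z,q)\le d(s,q)+2\kappa.$$

Over all separators, turn the endpoints of the arcs $I(s')$ into singleton intervals of $\Gamma$. Do the same with the ends of $\Gamma$ and the portals of $Q$ on $\Gamma$. The remaining runs are the other intervals. For each copy of an interval beyond $S$, choose as a guide some $s'\in S$ whose arc contains that copy, if there is one. The copy of $q$ seen by $s$ has a label, so it has a guide. ∎

We can now estimate $d(v,q)$ for any node $v$ and any $q\in\Gamma$. Start at a leaf containing $v$, and follow both guides recursively until $q$ is a portal. The shortest resulting route exceeds $d(v,q)$ by $O(1/\varepsilon)$. For fixed $\varepsilon$ this takes $O(\log n)$ time.

**Crossing parities.** In each piece, fix a spanning tree. Its *contour* is a closed curve that closely surrounds the tree. The contour passes through every face corner at a node of the piece, and it crosses only edges incident to such nodes. Choose one of these corners as the *anchor* of the piece. The anchor of the root is chosen next to an edge of $\Gamma$.

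For each node $v$, fix a corner at $v$ and a *home* leaf containing $v$. We identify $v$ with the copy that has this corner. The curve $\rho(v)$ starts in the corner and follows the contour of the home leaf to its anchor. It then follows the contour of the parent to the parent's anchor, and so on, and finally it crosses the edge of $\Gamma$ at the anchor of the root.

We stop $\rho(v)$ at its first crossing with $\Gamma$, where it leaves the disk $H^\circ$ through a boundary edge $o(v)$. Call its parts along the contours *stages*. A stage that starts at the anchor of a piece depends only on that piece. By storing the order of the tree edges along each contour, we can compute the crossing parity of $\rho(v)$ with any single edge in $O(\log n)$ time.

**Lemma 21.** *There is a structure of size $O(nb^3)$ with the following property. Any pair $a,x$ that see each other has a constant-size description from which, given $v$, we can compute $\mathrm{cr}(\gamma,\rho(v))$ in $O(\log n)$ time. Here $\gamma$ is a walk from $a$ to $x$ in $H^\circ$ that may depend on $v$, and all its nodes $z$ satisfy*
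$$d(a,z)+d(z,x)\le d(a,x)+O(1/\varepsilon).\tag{2}$$

*Proof.* A *hop* is a pair of portals of a piece $Q$ that see each other, together with a fixed straight path between them. Consider the tree path from a leaf containing $a$ to a leaf containing $x$. A straight path from $a$ to $x$ meets its separators in order. Cutting there gives $O(1/\varepsilon)$ hops, which form the description.

Consider a hop of $Q$. If $Q$ is the home leaf of $v$, we read the parity from a table. Otherwise, let $Q'$ be the neighbor of $Q$ towards that leaf. If the path of the hop meets the separator between $Q$ and $Q'$, take its first and last node in the separator. Replace the part between them by the corresponding hop of $Q'$, and recurse on that hop. The two edges next to the replaced part are evaluated individually.

All other edges of the path have both endpoints strictly on the side of $Q$. They can therefore be crossed only by stages along the contour of $Q$ or of an ancestor of $Q$. There are $O(b)$ possible stages of this kind, and we store the parity for each. This takes $O(b^2)$ storage per hop, over all neighbors $Q'$.

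Each level of the recursion increases the error in (2) by at most $2\kappa$. ∎

**Point location.** It remains to find the interval through which a short route to $v$ passes.

*Proof of Lemma 19.* Fix a portal $s$ of a piece $Q$. For each node $x$ of $H^\circ$, choose a node $q\in\Gamma$ that minimizes $d(s,q)+d(q,x)$. Let the *foot* of $x$ be a copy of $q$ that $x$ sees. A node of $\Gamma^\circ$ is its own foot.

We build a decision tree on the $O(k_Q)$ copies of the intervals of Lemma 20, which partition $\Gamma^\circ$. Each tree node has a set of *live* intervals, and at the root all are live. If there are $m>12$ live intervals, divide $\Gamma^\circ$ into three arcs that contain at least $\lfloor m/3\rfloor$ of them each. Color every node of $H^\circ$ by the arc containing its foot.

By Sperner's lemma, some triangle has all three colors. Store this triangle, its three feet, their distances to $s$, and the three descriptions from Lemma 21. The feet cut $\Gamma^\circ$ into three open arcs, each of which misses one color. Create a child for each of these arcs, with the live intervals that meet it.

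Each child has at most $m-\lfloor m/3\rfloor$ live intervals, and together the children have at most $m+3$. So the tree has depth $O(\log n)$ and size $O(k_Q)$. The total storage is $O(nb^3)=O(n^{1+\varepsilon})$.

Now consider a query $(u,v)$. Let $q\in\Gamma$ minimize $d(u,q)+d(q,v)$, and let $\eta$ be a straight path from $v$ to a copy $q^\circ$ of $q$. At a node of the decision tree, Lemma 21 gives three walks from the feet to the triangle. There are two cases.

*Case (a): $\eta$ avoids all three walks.* Any two of the walks, together with an edge of the triangle, connect two feet. Close this connection outside the disk. The resulting curve does not separate $v$ from $q^\circ$. Its crossing parity with $\rho(v)$ is therefore 0 exactly when $q^\circ$ and $o(v)$ lie on the same arc between the two feet. The three parities identify the child whose arc contains $q^\circ$.

*Case (b): $\eta$ meets the walk from a foot $a$ to a corner $x$, in a node $z$.* By (2) and the choice of $a$,
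$$d(s,a)+d(a,z)+d(z,x)\le d(s,q)+d(q,z)+d(z,x)+O(1/\varepsilon).$$
Since $\eta$ is straight, it follows that
$$d(s,a)+d(a,v)\le d(s,q)+d(q,v)+O(1/\varepsilon).$$
So the foot $a$ is almost as good as $q$.

The query starts with $s=u$, at a leaf containing $u$. We descend the decision tree as if Case (a) always held, and we stop if the parities are inconsistent. For each foot $a$ that we encounter, we record the length of the route so far, plus $d(s,a)$, plus our estimate of $d(a,v)$.

At a leaf of the decision tree we treat every live portal like a foot. For every other live interval we continue recursively from each of its guides $s'$, in the piece $Q'$, adding $d(s,s')$ to the length of the route. We cut off this recursion when its depth exceeds the diameter of the hierarchy. We report the smallest recorded value.

Every recorded value is at least $d(u,v)$, by the triangle inequality. For the upper bound, consider the branch that always uses a correct guide for $q$. It loses at most $2\kappa$ per step. Within $O(1/\varepsilon)$ steps it either encounters Case (b) or reaches a piece of which $q$ is a portal. In both cases it records a value of at most $d(u,q)+d(q,v)+O(1/\varepsilon)$.

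For fixed $\varepsilon$ we visit $24^{O(1/\varepsilon)}=O(1)$ decision trees and spend $O(\log^2 n)$ time in each. This proves Lemma 19, and with it Theorem 3. ∎

## 5 Concluding remarks

Assuming SETH, Theorem 1 determines the smallest additive error with which Diameter can be solved in truly subquadratic time for objects with near-linear union complexity. For segments a gap remains: an error of 0 is excluded by [8] and an error of 2 is achieved by Theorem 2. Is an error of 1 possible?

We have no lower bound that matches the exponents in Theorem 1. With $t=\sqrt n$, Theorem 7 leaves only $O(n^{3/2})$ candidate pairs, so the bottleneck is estimating their distances. An almost exact oracle with $\tilde O(n^{3/2})$ preprocessing time and polylogarithmic query time would match the bound of Zheng and Prigan [22] for planar graphs.

Theorem 3 bounds only the storage and the query time, and we do not know how fast its oracle can be built. It would also be interesting to know whether its error can be made independent of $\varepsilon$.
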